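\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}

\begin{document}
\title{The exact existence range for standing waves of the hyperbolic discrete nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all parameter values for which the hyperbolic discrete nonlinear Schr\"odinger (HDNLS) equation has a nonzero standing wave of finite power. In every dimension $d\geq 2$, such a wave exists if and only if the frequency $\mu$ and the coupling $\epsilon>0$ satisfy $\mu\geq 2d\epsilon$. No decay rate, symmetry or reality of the profile is assumed. For $d=2$ and $\mu=1$, nine branches had been found numerically to end at couplings between $0.210$ and $0.251$. Our result confines every branch on the infinite lattice to $\epsilon\leq 1/4$. One of the nine, a four-site square, attains this bound. It continues from the anti-continuum limit without a turning point and ends at $\epsilon=1/4$, in a wave that decays like the inverse square of the distance.
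\end{abstract}

\maketitle

\section{Introduction}

Nonlinear Schr\"odinger equations whose dispersion has opposite signs in different directions describe wave packets on deep water and optical pulses in normally dispersive media~\cite{SuSu}. Unlike their elliptic counterparts, they have no localized standing waves, as Ghidaglia and Saut proved~\cite{GS}. On a lattice the situation is different. Any finite pattern of in-phase and out-of-phase excited sites can be continued from the anti-continuum (AC) limit to weak coupling~\cite{MA,dnls}. This raises the question of how strong the coupling can be before such states are lost.

D'Ambroise and Kevrekidis~\cite{DK} studied this question for the two-dimensional hyperbolic discrete nonlinear Schr\"odinger (HDNLS) equation. At unit frequency they continued nine configurations numerically in the coupling $\epsilon$, and found them to end in four events, at $\epsilon\approx 0.210$, $0.226$, $0.242$ and $0.251$. In view of~\cite{GS} they expected all other branches to end as well, and they proposed the three-dimensional model for further study. The four values lie near $\epsilon=1/4$, where the frequency enters the band of linear waves. Above the band, standing waves are known to exist by variational arguments~\cite{Wein,Pankov,SRK}. Resonance with the band does not by itself exclude them, since some lattice models support embedded solitons~\cite{YCM}.

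A standing wave $\phi$ is an eigenfunction of a discrete Schr\"odinger operator with potential proportional to $|\phi|^2$, so the closest rigorous results concern embedded eigenvalues. In any dimension, these are absent from the interior of the band if the potential is finitely supported~\cite{IM} or decays superexponentially~\cite{Ves} or exponentially~\cite{AIM}. Recently Ganguly and Liu~\cite{GL} found the sharp power laws on $\Z^2$. They exclude such eigenvalues for potentials of size $O(|x|^{-p})$ with $p>1$, or $p>2$ at the center of the band, and give counterexamples at the limiting powers. All these theorems require a pointwise decay rate, which finite power does not supply. In three or more dimensions they require an exponential one.

At the band edge the stationary problem becomes the lattice Lane--Emden equation. Positive solutions are known for Sobolev supercritical exponents~\cite{HL,CHZ}, for certain subcritical exponents on $\Z^d$ with $d\geq3$~\cite{GN}, and, in a weighted version, for large exponents on half-spaces~\cite{CJ}. In the cubic case there is no positive solution on $\Z^2$, by recurrence, or on $\Z^3$~\cite{CHZ}. These results therefore leave the edge undecided in the two physical dimensions.

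Here we settle the existence question at all frequencies and in all dimensions $d\geq2$. Inside the band we exclude every wave of finite power. The new ingredient is a linear estimate that bounds the solution at distance slightly more than $2N$ by the source beyond distance $N$. A cubic source more than makes up for the factor $2$, and this forces exponential decay. At the band edge we construct a sign-changing wave of finite power and connect it to the AC limit.

The paper has three further sections. Section II sets up the model, states the results and derives a representation formula. Section III contains the proofs, and Section IV discusses what remains open. An explicit supersolution is constructed in the Appendix.

\section{Model}

For $x\in\Z^d$, $d\geq2$, and fixed signs $s_j=\pm1$, we study
\begin{equation}
i\frac{du}{dz}+\epsilon\Delta_Hu+|u|^2u=0,\qquad
\Delta_Hu(x)=\sum_{j=1}^d s_j\left[u(x+e_j)+u(x-e_j)\right].
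\label{dyneq}
\end{equation}
The model of~\cite{DK} has $d=2$, $x=(n,m)$ and $(s_1,s_2)=(-1,1)$. Standing waves have the form $u=\phi(x)e^{i\mu z}$ with $\mu\in\R$, and finite power means $\phi\in\ell^2(\Z^d)$. Keeping the on-site terms of the second differences in $\Delta_H$ would only replace $\mu$ by $\mu+2\epsilon\sum_js_j$.

The staggering transformation $\phi(x)=s_1^{x_1}\cdots s_d^{x_d}\,w(x)$ preserves the power and gives the stationary equation
\begin{equation}
\mu w-\epsilon Aw=|w|^2w,\qquad Aw(x)=\sum_{j=1}^d\left[w(x+e_j)+w(x-e_j)\right].
\label{stateq}
\end{equation}
The spectrum of $A$ is $[-2d,2d]$. We write $\Delta=A-2d$ and $|x|=\max_j|x_j|$. The letter $C$ denotes positive constants whose value may change.

\subsection{Existence of Solutions}

Our main result is the following.

\begin{theorem}\label{main}
Let $d\geq2$, $\epsilon>0$ and $\mu\in\R$. Equation (\ref{stateq}) has a nonzero solution $w\in\ell^2(\Z^d;\mathbb{C})$ if and only if $\mu\geq2d\epsilon$.
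\end{theorem}

It follows from two more precise statements. The first uses only the size of the nonlinearity, so it also covers, for example, defocusing and cubic-quintic models.

\begin{theorem}\label{non}
Let $d\geq2$ and $-2d<E<2d$. If $w\in\ell^2(\Z^d;\mathbb{C})$ satisfies $|(A-E)w|\leq K|w|^3$ at every site, for some constant $K$, then $w=0$.
\end{theorem}

For the second, call a sequence \emph{odd} if it changes sign under each reflection $x_j\mapsto1-x_j$. An odd sequence is determined by its values on the orthant $Q=\{x:x_j\geq1\mbox{ for all }j\}$, whose corner is $o=(1,\dots,1)$.

\begin{theorem}\label{branch}
Let $d\geq2$ and $\mu=1$. There is a continuous curve $\epsilon\mapsto w^{(\epsilon)}\in\ell^2(\Z^d)$, $0\leq\epsilon\leq1/(2d)$, of real odd solutions of (\ref{stateq}) with the following properties.

(i) $w^{(0)}$ equals $\pm1$ on $\{0,1\}^d$ and vanishes elsewhere. For $\epsilon>0$, $w^{(\epsilon)}>0$ on $Q$ and $w^{(\epsilon)}(o)\geq1$.

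(ii) For $\epsilon<1/(2d)$ the linearization of (\ref{stateq}) is invertible on the real odd sequences in $\ell^2$, and the curve is real analytic.

(iii) For $d=2$, with $X_j=x_j-1/2$,
\begin{equation}
\frac1C\,\frac{X_1X_2}{(X_1^2+X_2^2)^2}\leq w^{(1/4)}(x)\leq C\,\frac{X_1X_2}{(X_1^2+X_2^2)^2},\qquad x\in Q.
\label{tail}
\end{equation}
\end{theorem}

To deduce Theorem~\ref{main}, note that a nonzero solution satisfies
\[
0<\sum|w|^4=\mu\|w\|^2-\epsilon\langle w,Aw\rangle\leq(\mu+2d\epsilon)\|w\|^2 ,
\]
so $\mu>-2d\epsilon$. Theorem~\ref{non} with $E=\mu/\epsilon$ excludes $|\mu|<2d\epsilon$. For $\mu\geq2d\epsilon$, a solution is $\sqrt\mu\,w^{(\epsilon/\mu)}$.

In the setting of~\cite{DK}, undoing the staggering turns $w^{(0)}$ into a $2\times2$ square that is out of phase horizontally and in phase vertically. This is the configuration named 4o-horz there. Real continuation from the AC limit is locally unique, so Theorem~\ref{branch} describes that branch. The computations of~\cite{DK} follow it on a finite grid up to a merger with a six-site state at $\epsilon\approx0.251$. On the infinite lattice this event cannot occur at finite power: the branch ends at exactly $\epsilon=1/4$, in the algebraically decaying wave (\ref{tail}).

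\subsection{Fourier Representation}

Let $|E|<2d$, $w\in\ell^2$ and $f=(A-E)w\in\ell^1$. Define the continuous function $F$ and the real Fermi surface $\Sigma$ by
\[
F(k)=\sum_yf(y)e^{-ik\cdot y},\qquad\Sigma=\Big\{k\in\R^d:2\sum_j\cos k_j=E\Big\}.
\]
Write $x=(n,x')$ with $x'\in\Z^{d-1}$. Let $\hat w_n(k')$ and $\hat f_n(k')$ be the Fourier transforms in $x'$, where $k'=(k_2,\dots,k_d)$. They satisfy
\begin{equation}
\hat w_{n+1}+\hat w_{n-1}-c\,\hat w_n=\hat f_n,\qquad c=c(k')=E-2\sum_{j\geq2}\cos k_j .
\label{rec}
\end{equation}
For almost every $k'$ we have $c\neq\pm2$ and $(\hat w_n)_n\in\ell^2(\Z)$. Choose $k_1$ with $2\cos k_1=c$ and $\kappa:=\im k_1\geq0$, and put $\zeta=e^{ik_1}$.

If $|c|<2$, then $k_1$ is real. Multiplying (\ref{rec}) by $\zeta^{\mp n}$ and summing gives $F(\pm k_1,k')=0$, because $\hat w_n\to0$. By continuity,
\begin{equation}
F(k)=0\quad\mbox{for all }k\in\Sigma\mbox{ with }\sin k_1\neq0 .
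\label{vanish}
\end{equation}
We claim that for almost every $k'$
\begin{equation}
\hat w_n=\frac1{\zeta-\zeta^{-1}}\sum_m\zeta^{|n-m|}\hat f_m .
\label{green}
\end{equation}
The right side solves (\ref{rec}), and for $|c|>2$ it is the only bounded solution. Whenever the series $F(k_1,k')=\sum_m\zeta^{-m}\hat f_m$ converges absolutely to zero, the right side can be rewritten as
\begin{equation}
\sum_{l\geq1}\frac{\zeta^l-\zeta^{-l}}{\zeta-\zeta^{-1}}\,\hat f_{n+l}.
\label{volt}
\end{equation}
For $|c|<2$ this applies by (\ref{vanish}), and (\ref{volt}) tends to zero as $n\to+\infty$. No nonzero homogeneous solution does so in this case, which proves (\ref{green}).

\section{Analytical Results: Nonexistence, Continuation and Decay}

\subsection{A Linear Tail Estimate}

With $w$ and $f$ as in Section II B, set $S=\sum_y|f(y)|$ and $\delta_N=\sum_{|y|>N}|f(y)|$ for real $N>0$.

\begin{lemma}\label{lin}
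There are $C_0,b>0$, depending only on $d$ and $E$, such that
\begin{equation}
|w(x)|\leq C_0\left(\delta_N+Se^{-b(|x|-2N)}\right)\qquad\mbox{whenever }|x|\geq2N .
\label{key}
\end{equation}
\end{lemma}

The difficulty lies in the weakly evanescent modes, those with small $\kappa>0$, about which (\ref{vanish}) says nothing directly. We reach them along a complex curve in the Fermi surface. Phragm\'en--Lindel\"of estimates on characteristic varieties go back to H\"ormander~\cite{Hor}. What we need here is the explicit factor $2$ in (\ref{key}), at every energy in the band.

{\it Proof.} By the symmetries of $A$ we may assume $x_1=n=|x|$. Put
\[
\rho=\left(\frac{2d-|E|}{4(d-1)}\right)^{1/2}\leq1,\qquad b=\frac{\pi\rho}4,\qquad F_N(k)=\sum_{|y|\leq N}f(y)e^{-ik\cdot y}.
\]
Then
\begin{equation}
|F_N(k)|\leq S\exp\Big(N\sum_j|\im k_j|\Big)\quad\mbox{on }\mathbb{C}^d,
\label{growth}
\end{equation}
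and $|F_N|\leq\delta_N$ at the points of (\ref{vanish}). Splitting $f$ at $|y|=N$ in (\ref{green}) gives
\begin{equation}
|\hat w_n(k')|\leq|c^2-4|^{-1/2}\left(\delta_N+e^{-\kappa n}|F_N(k_1,k')|\right).
\label{split}
\end{equation}
We will show that
\begin{equation}
e^{-\kappa n}|F_N(k_1,k')|\leq3\max\left\{\delta_N,\,Se^{-b(n-2N)}\right\}.
\label{claim}
\end{equation}
This follows from (\ref{vanish}) if $\kappa=0$, and from (\ref{growth}) if $\kappa\geq\rho$.

Let $0<\kappa<\rho$. Multiplying $w$ by $(-1)^{x_1+\dots+x_d}$ shifts every $k_j$ by $\pi$ and reverses the signs of $E$ and $c$. We may therefore assume $c>2$, so that $k_1=i\kappa$. Then
\[
2\sum_{j\geq2}\cos k_j<E-2\leq(d-1)(2-4\rho^2),
\]
so one transverse component, say $k_2$, satisfies $2\cos k_2\leq2-4\rho^2$. Since $2\cosh\kappa\leq2+2\rho^2$, the number $E'=2\cosh\kappa+2\cos k_2$ obeys $0<E'\leq4-2\rho^2$.

Keep $k_3,\dots,k_d$ fixed. For $t$ in the half-disc $D=\{|t|\leq\rho,\ \im t\geq0\}$, define $q$, up to sign and modulo $2\pi$, by
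\[
2\cos t+2\cos q=E',
\]
and let $G_\pm(t)=F_N(t,\pm q,k_3,\dots,k_d)$. One of the two values $G_\pm(i\kappa)$ is $F_N(k_1,k')$. On $D$ we have
\begin{equation}
\re(2\cos t)\geq2\cos(\re t)\geq2-\rho^2\geq E'/2 .
\label{half}
\end{equation}

This inequality has two consequences. First, for real $t\in D$ we get $-2<2\cos q\leq E'/2<2$. Thus $q$ is real and $(t,\pm q,k_3,\dots,k_d)\in\Sigma$, so $|G_\pm(t)|\leq\delta_N$. At $t=0$ this holds by continuity.

Second, for every $t\in D$ the numbers $2\cos q$ and $2\cos t$ have opposite imaginary parts, while $|\re(2\cos q)|\leq\re(2\cos t)$ by (\ref{half}) and $E'>0$. For fixed $\im\xi$, the function $|\xi-2|+|\xi+2|$ is even and convex in $\re\xi$. At $\xi=2\cos t$ it equals $4\cosh(\im t)$, and likewise for $q$. Hence $|\im q|\leq\im t$, and (\ref{growth}) gives
\[
|G_\pm(t)|\leq Se^{2N\im t}\quad\mbox{on }D.
\]

The combinations $G_++G_-$ and $G_+G_-$ are even trigonometric polynomials in $q$. They are therefore polynomials in $\cos q$, and so entire functions of $t$. We apply to them the two-constants theorem~\cite{Ran}. It states that a holomorphic function bounded by $M_1$ on $D$, and by $M_0\leq M_1$ on the diameter, is bounded at $i\kappa$ by $M_0^{1-\omega}M_1^\omega$. Here
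\[
\omega=\frac4\pi\arctan\frac\kappa\rho\leq\frac\kappa b
\]
is the harmonic measure of the arc. For the functions $e^{2iNt}(G_++G_-)$ and $e^{4iNt}G_+G_-$ it yields, at $t=i\kappa$,
\[
|G_++G_-|\leq2Y,\qquad|G_+G_-|\leq Y^2,\qquad Y=\delta_N^{1-\omega}S^\omega e^{2N\kappa}.
\]
Consequently $|G_\pm|^2\leq2Y|G_\pm|+Y^2$, and so $|G_\pm|\leq3Y$. Since $\kappa\geq b\omega$ and $n\geq2N$,
\[
e^{-\kappa n}Y\leq\delta_N^{1-\omega}\left(Se^{-b(n-2N)}\right)^\omega ,
\]
which proves (\ref{claim}).

Integrating (\ref{split}) over $k'$ now gives (\ref{key}), provided $|c^2-4|^{-1/2}$ is integrable. Regular zeros of $c\mp2$ produce integrable singularities. All critical points of $c$ are nondegenerate, so near a critical zero $c\mp2$ is, in suitable coordinates, a nondegenerate quadratic form in $d-1$ variables. The inverse square root of its modulus is locally integrable if $d\geq3$. If $d=2$, critical zeros occur inside the band only at $E=0$.

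It remains to treat $d=2$, $E=0$. There the sequence $g_{j,l}=(-1)^{j+l}w(n+j+l,m+j-l)$ satisfies
\[
g_{j,l}-g_{j+1,l}-g_{j,l+1}+g_{j+1,l+1}=(-1)^{j+l}f(n+1+j+l,m+j-l).
\]
The sum over $j,l\geq0$ telescopes to $w(n,m)$, because $w\to0$ at infinity. The sites on the right are distinct and have first coordinate greater than $N$. Hence $|w(n,m)|\leq\delta_N$. \hfill$\Box$

\subsection{Nonexistence Inside the Band}

We now prove Theorem~\ref{non}. Since $|f|\leq K|w|^3$, we have $f\in\ell^1$ and Lemma~\ref{lin} applies. With $M(R)=\sup_{|x|>R}|w(x)|$ it gives
\begin{equation}
M(5N/2)\leq C_0\left(\delta_N+Se^{-bN/2}\right).
\label{iter}
\end{equation}
We iterate this along sequences $N_j=(5/2)^jN_0$.

{\it Step 1: decay faster than any power.} We have $\delta_N\leq KM(N)\sum_{|y|>N}|w(y)|^2$, and the last sum tends to zero. Given $p>0$, take $N_0$ so large that $C_0\delta_N\leq\frac12(5/2)^{-p}M(N)$ for all $N\geq N_0$. Then $a_j=N_j^pM(N_j)$ satisfies $a_{j+1}\leq a_j/2+C$ and is bounded. As $M$ is nonincreasing, $M(R)=O(R^{-p})$.

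For $d=2$ one could now conclude by~\cite{GL}. The next step makes the argument work in every dimension.

{\it Step 2: exponential decay.} By Step 1, $\sum|w|^{1/2}<\infty$, so $\delta_N\leq CM(N)^{5/2}$. Thus (\ref{iter}) becomes
\[
M(5N/2)\leq C_1\left(M(N)^{5/2}+e^{-bN/2}\right).
\]
Fix $\theta>0$ with $C_1\theta^{3/2}\leq1/2$. Choose a new $N_0\geq10/b$ with $M(N_0)\leq\theta/e$ and $C_1e^{-bN_0/4}\leq\theta/2$. Then $M(N_j)\leq\theta e^{-N_j/N_0}$ for all $j$. Indeed, this holds for $j=0$, and inductively
\[
M(N_{j+1})\leq\frac\theta2e^{-N_{j+1}/N_0}+\frac\theta2e^{-bN_{j+1}/10}\leq\theta e^{-N_{j+1}/N_0}.
\]
Hence $|w(x)|\leq Ce^{-\gamma|x|}$ for some $\gamma>0$.

The remaining two steps follow the strategy used for exponentially decaying potentials in~\cite{AIM}, which builds on~\cite{IM,Ves}. We include a short direct version.

{\it Step 3: the rate can be doubled.} If $|w|\leq Ce^{-\gamma|x|}$, then $|f|\leq Ce^{-3\gamma|x|}$. So $|\hat f_m(k')|\leq Ce^{-5\gamma|m|/2}$, and $F$ is holomorphic in the tube $\sum_j|\im k_j|<3\gamma$. For $l\geq1$ consider
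\[
\Phi_l=\sum F(\pm k_1,\dots,\pm k_d)^l,
\]
summed over all $2^d$ choices of sign. This is even and $2\pi$-periodic in each variable. It is therefore a holomorphic function of $\xi=(2\cos k_1,\dots,2\cos k_d)$ on the image of the tube. That image is open and contains the real convex set
\[
\{\,|\xi_1|<2\cosh3\gamma,\quad|\xi_j|\leq2\mbox{ for }j\geq2\,\}.
\]

Let $k'$ be real with $\kappa(k')\leq2\gamma$. The segment from $(E/d,\dots,E/d)$ to $(c(k'),2\cos k_2,\dots,2\cos k_d)$ lies in this convex set and in the plane $\sum_j\xi_j=E$. Near its initial point all $\xi_j$ belong to $(-2,2)$, so $\Phi_l=0$ there by (\ref{vanish}). By analyticity, every $\Phi_l$ vanishes on the whole segment. Finitely many numbers whose power sums all vanish are zero, so $F(k_1,k')=0$.

For these $k'$, $\hat w_n$ is thus given by (\ref{volt}), whose kernel is bounded by $le^{2\gamma l}$. For the other $k'$ we use (\ref{green}), whose kernel is bounded by $e^{-2\gamma|n-m|}/(2\sinh2\gamma)$. In both cases $|\hat w_n(k')|\leq Ce^{-2\gamma n}$ for $n\geq0$, uniformly in $k'$. The same holds in each coordinate direction, so $|w(x)|\leq Ce^{-2\gamma|x|}$. Repeating the step, we find that $w$ decays faster than every exponential.

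{\it Step 4: vanishing.} Let $m_n=\sup_{x'}|w(n,x')|$ and $B=|E|+2(d-1)+K\sup|w|^2$. The hypothesis gives $m_{n-1}\leq Bm_n+m_{n+1}$. Hence
\[
m_n+m_{n+1}\leq(B+1)^l\,(m_{n+l}+m_{n+l+1})
\]
for all $l\geq0$. By Step 3 the right side tends to zero as $l\to\infty$, so $w=0$. \hfill$\Box$

\subsection{Continuation to the Band Edge}

We turn to parts (i) and (ii) of Theorem~\ref{branch}, and identify real odd sequences with functions on $Q$. Let $\beta(x)$ be the number of coordinates of $x$ equal to $1$, and let $y\sim x$ range over the nearest neighbors of $x$ in $Q$. Then
\[
-\Delta v(x)=(2d+\beta(x))\,v(x)-\sum_{y\sim x}v(y),\qquad
Lv(x)=(1+\epsilon\beta(x))\,v(x)-\epsilon\sum_{y\sim x}v(y),
\]
where $L=1-\epsilon A$. Equation (\ref{stateq}) reads $Lw=w^3$. Write $Q'=Q\setminus\{o\}$. The following lemma is proved in the Appendix.

\begin{lemma}\label{super}
There is $V\in\ell^2(Q)$ with $V(o)=1$ such that $0<V\leq0.31$ and $-\Delta V\geq3dV^3$ on $Q'$. For $d=2$, moreover, $V\leq CX_1X_2(X_1^2+X_2^2)^{-7/4}$.
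\end{lemma}

This one function serves for all $0\leq\epsilon\leq1/(2d)$. With $\alpha_*=1+d\epsilon$,
\begin{equation}
LV=(1-2d\epsilon)V-\epsilon\Delta V\geq\alpha_*V^3\quad\mbox{on }Q'.
\label{LV}
\end{equation}

{\it Existence.} We normalize the value at the corner and recover the amplitude afterwards. Schauder's theorem followed by a rescaling is also used, for large exponents, in~\cite{CJ}. The set $\mathcal{C}=\{v:v(o)=1,\ 0\leq v\leq V\}$ is convex and compact in $\ell^2(Q)$. For $v\in\mathcal{C}$ let
\begin{equation}
\alpha(v)=1+\epsilon\sum_{y\sim o}(1-v(y))\in[1,\alpha_*],
\label{alpha}
\end{equation}
and define $T_\epsilon v(o)=1$ and
\[
T_\epsilon v(x)=\frac{\epsilon\sum_{y\sim x}v(y)+\alpha(v)v(x)^3}{1+\epsilon\beta(x)},\qquad x\in Q'.
\]
This map is jointly continuous in $(\epsilon,v)$, and it sends $\mathcal{C}$ into itself by (\ref{LV}). By Schauder's theorem it has a fixed point $v$. With $\alpha=\alpha(v)$, we have $Lv=\alpha v^3$ on $Q'$, and also at $o$ by (\ref{alpha}). Thus $w=\sqrt\alpha\,v$ solves $Lw=w^3$, and $w(o)\geq1$.

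If $\epsilon=0$, then $v=v^3$ and $0\leq v<1$ on $Q'$, so $v$ vanishes there. If $\epsilon>0$, positivity spreads from $o$ to all of $Q$, and hence $\alpha<\alpha_*$.

{\it Uniqueness in $\mathcal{C}$.} Let $\epsilon>0$. We use a convexity argument familiar from the theory of minimal positive solutions~\cite{CR}. For a fixed point $v$, the function $h=V-v\geq0$ vanishes at $o$. On $Q'$ it satisfies
\[
Lh\geq\alpha_*V^3-\alpha v^3>\alpha_*(V^3-v^3)\geq3\alpha_*v^2h .
\]
In particular $h>0$ on $Q'$, since $Lh\leq0$ at a zero of $h$. Let $g\in\ell^2(Q)$ be real with $g(o)=0$. Applying
\[
2g(x)g(y)\leq g(x)^2\frac{h(y)}{h(x)}+g(y)^2\frac{h(x)}{h(y)}
\]
on every bond of $Q'$ gives
\begin{equation}
\langle g,Lg\rangle\geq\sum_{Q'}\frac{Lh}h\,g^2\geq3\alpha_*\sum_{Q'}v^2g^2 .
\label{hardy}
\end{equation}

Now let $v_1,v_2$ be fixed points, labeled so that $\alpha_1\leq\alpha_2$, and take $g=\max\{v_1-v_2,0\}$. At sites where $g>0$,
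\[
Lg\leq L(v_1-v_2)\leq\alpha_1(v_1^3-v_2^3)\leq3\alpha_1v_1^2g .
\]
So $\langle g,Lg\rangle\leq3\alpha_1\sum v_1^2g^2$. Since $\alpha_1<\alpha_*$ and $v_1>0$, inequality (\ref{hardy}) forces $g=0$. Thus $v_1\leq v_2$, and (\ref{alpha}) gives $\alpha_1\geq\alpha_2$. The two amplitudes are equal, and exchanging the labels gives $v_1=v_2$.

Uniqueness and the compactness of $\mathcal{C}$ make the fixed point continuous in $\epsilon$ on the closed interval $[0,1/(2d)]$. This defines $w^{(\epsilon)}$ and proves (i).

{\it Absence of turning points.} The linearization is $J=L-3\alpha v^2$. At $\epsilon=0$ it is diagonal with entries $-2$ and $1$. For $0<\epsilon<1/(2d)$ and $g(o)=0$, inequality (\ref{hardy}) gives
\[
\langle g,Jg\rangle\geq\Big(1-\frac\alpha{\alpha_*}\Big)\langle g,Lg\rangle\geq\Big(1-\frac\alpha{\alpha_*}\Big)(1-2d\epsilon)\|g\|^2 .
\]
The block of $J$ on $\ell^2(Q')$ is therefore positive and invertible. Its Schur complement is at most the remaining diagonal entry, $1+d\epsilon-3\alpha<0$. Hence $J$ is invertible, and the analytic implicit function theorem gives (ii). \hfill$\Box$

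\subsection{Decay of the Terminal Wave}

Finally we prove (iii). Let $d=2$, $r=X_1^2+X_2^2$ and $W_p=X_1X_2\,r^{-p}$. The Appendix shows that, uniformly on $Q$ as $r\to\infty$,
\begin{equation}
-\Delta W_p=\left[\frac{4p(2-p)}r+O(r^{-2})\right]W_p .
\label{asym}
\end{equation}
The barriers $B_\pm=W_2\pm W_{9/4}$ therefore satisfy $\Delta B_\pm=\pm\left[\frac94+o(1)\right]W_{13/4}$. Fix $r_0$ so large that $\pm\Delta B_\pm\geq W_{13/4}$ and $W_2/2\leq B_\pm\leq2W_2$ on the region $r>r_0$ and on the finitely many sites adjoining it.

At $\epsilon=1/4$ the equation is $-\Delta w=4w^3$. Lemma~\ref{super} gives $w\leq CW_{7/4}\leq Cr^{-3/4}$, so
\[
0\leq-\Delta w\leq CW_{13/4}.
\]
For large $C_2$, both $C_2B_--w$ and $w-B_+/C_2$ are then superharmonic in $r>r_0$. They are also nonnegative on the adjoining sites, and they tend to zero at infinity. By the maximum principle both are nonnegative for $r>r_0$. Since $w>0$ at the finitely many other sites of $Q$, this proves (\ref{tail}). \hfill$\Box$

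\section{Conclusions \& Future Challenges}

We have shown that the HDNLS equation has nonzero standing waves of finite power precisely when $\mu\geq2d\epsilon$, in every dimension $d\geq2$ and for all signs of the couplings. This proves the termination of all branches anticipated in~\cite{DK}, with the best possible bound on the coupling. The result covers vortices, solutions unconnected to the AC limit, and the three-dimensional model proposed there. It also identifies a way for a branch to end that involves no collision with another one. The 4o-horz branch reaches the linear band with finite power and nonzero amplitude, and no finite-power solution lies beyond it.

Several questions remain. The events found in~\cite{DK} at $\epsilon\approx0.210$, $0.226$ and $0.242$ lie within the existence range, and our results neither confirm nor contradict them. Theorem~\ref{branch} excludes bifurcations within the class of real odd sequences, but not symmetry-breaking ones, and it makes no claim about dynamical stability. It would be interesting to know which other AC configurations reach the band edge, and whether the edge wave continues into the band as a state of infinite power with small oscillatory tails. The dispersive evolution observed in~\cite{DK} beyond $\epsilon=1/4$ also awaits a rigorous description.

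\section*{Appendix}

Here we prove (\ref{asym}) and Lemma~\ref{super}, first for $d=2$ and then for $d\geq3$.

{\it The far field.} The function $W_p$ is odd, so $A$ acts on it by the formula of the full lattice. With $\sigma=r+1$,
\[
AW_p=X_1X_2\left[\Psi(X_1^2)+\Psi(X_2^2)\right],\qquad
\Psi(X^2)=\sum_\pm\Big(1\pm\frac1X\Big)(\sigma\pm2X)^{-p}.
\]
Let $r>1$ and $c_l=p(p+1)\cdots(p+l-1)/l!$. For $0\leq X^2\leq r$, the binomial series gives
\begin{equation}
\Psi(X^2)=2\sigma^{-p}\sum_{l\geq0}\Big(c_{2l}-\frac{2c_{2l+1}}\sigma\Big)\Big(\frac{4X^2}{\sigma^2}\Big)^l .
\label{series}
\end{equation}
Keeping the terms $l=0,1$ yields $AW_p=4\left[1+p(p-2)/r+O(r^{-2})\right]W_p$, which is (\ref{asym}).

For $W:=W_{3/2}$ we need an explicit bound. Let $r\geq20$ and $t=1/r$. Since $c_{2l+1}\leq\frac32c_{2l}$, all coefficients in (\ref{series}) are positive. So $\Psi$ is convex, and $\Psi(X_1^2)+\Psi(X_2^2)\leq\Psi(0)+\Psi(r)$. These two values satisfy
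\begin{align*}
r^{3/2}\Psi(0)&=\frac{2(1-2t)}{(1+t)^{5/2}}\leq2-9t+\tfrac{75}4t^2-\tfrac{35}2t^3,\\
r^{3/2}\Psi(r)&=\frac{2(1+t)}{(1-t)^2}=2+6t+10t^2+\frac{14-10t}{(1-t)^2}\,t^3 .
\end{align*}
The first line uses $(1+t)^{-5/2}\leq1-\frac52t+\frac{35}8t^2$. In the second, the coefficient of $t^3$ is less than $16$. Adding the two lines and using $W^2\leq1/(4r)$, we obtain
\begin{equation}
-\Delta W\geq\Big(\frac3r-\frac{29}{r^2}\Big)W\geq\frac3{2r}W\geq6W^3\qquad\mbox{for }r\geq20 .
\label{far}
\end{equation}

{\it The core.} Define $U(x_1,x_2)=U(x_2,x_1)$ by $U(1,1)=1$, by the exact decimal values in Table~\ref{tab}, and by $U=W$ at all other sites. Up to symmetry, the table contains every site of $Q'$ with $r<20$, together with $(1,5)$. We have $W(x)=2PR/(P^2+R^2)^{3/2}$, where $P=2x_1-1$ and $R=2x_2-1$. To within $10^{-5}$, this gives
\begin{gather*}
W(1,5)=0.02424,\quad W(1,6)=0.01633,\quad W(2,4)=0.09508,\quad W(2,5)=0.06325,\\
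W(3,4)=0.10996,\quad W(3,5)=0.08247,\quad W(4,4)=0.10102 .
\end{gather*}
With these values, the table verifies $-\Delta U\geq6U^3$ at its nine sites.

\begin{table}[h]
\begin{tabular}{c|c|l|c}
Site & $U$ & \multicolumn{1}{c|}{$-\Delta U$} & Upper bound for $6U^3$\\ \hline
$(1,2)$ & $0.310$ & $1.550-1-0.260-0.104=0.186$ & $0.179$\\
$(2,2)$ & $0.260$ & $1.040-2(0.310)-2(0.154)=0.112$ & $0.106$\\
$(1,3)$ & $0.104$ & $0.520-0.310-0.154-0.045=0.011$ & $0.007$\\
$(2,3)$ & $0.154$ & $0.616-0.260-0.104-0.134-0.094=0.024$ & $0.022$\\
$(3,3)$ & $0.134$ & $0.536-2(0.154)-2(0.105)=0.018$ & $0.015$\\
$(1,4)$ & $0.045$ & $0.225-0.104-0.094-0.025=0.002$ & $0.001$\\
$(2,4)$ & $0.094$ & $0.376-0.154-0.045-0.105-W(2,5)>0.008$ & $0.005$\\
$(3,4)$ & $0.105$ & $0.420-0.134-0.094-W(3,5)-W(4,4)>0.008$ & $0.007$\\
$(1,5)$ & $0.025$ & $0.125-0.045-W(2,5)-W(1,6)>0.0003$ & $0.0001$
\end{tabular}
\caption{The supersolution near the corner of the quadrant. The first number in each entry of the third column is $(4+\beta)U$, and the others are the neighboring values.}
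\label{tab}
\end{table}

Outside the table, the inequality is (\ref{far}) unless the site has a tabulated neighbor. Up to symmetry there are four such sites. At $(3,5)$ and $(4,4)$ the tabulated neighbors lie below $W$, which only increases $-\Delta U$. At $(2,5)$, the neighbor $(1,5)$ has been raised by less than $0.0008$, while $(2,4)$ has been lowered by more than $0.001$. At $(1,6)$, where $r=30.5$, the first inequality in (\ref{far}) gives $-\Delta W>0.00109$. Hence $-\Delta U>0.0002>6U^3$ there.

Thus $-\Delta U\geq6U^3$ on $Q'$. Also $0<U\leq0.31$ on $Q'$, and at the corner $-\Delta U=5.38$.

{\it Square summability.} For large $r_1$ set
\[
\tilde U=U\min\{1,(r_1/r)^{1/4}\}.
\]
At a site with $r\leq r_1$, the value is unchanged and the neighboring values have not increased, so the inequalities above persist. At a site with $r>r_1$, we have $\tilde U=r_1^{1/4}W_{7/4}$, while $\tilde U\leq r_1^{1/4}W_{7/4}$ at its neighbors. By (\ref{asym}), if $r_1$ is large enough,
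\[
-\Delta\tilde U\geq\left[\frac7{4r}+O(r^{-2})\right]\tilde U\geq\frac3{2r}\tilde U\geq6\tilde U^3 .
\]
Moreover $\tilde U\leq CW_{7/4}\leq C(x_1x_2)^{-3/4}$, which is square summable. So $V=\tilde U$ proves Lemma~\ref{super} for $d=2$.

{\it Higher dimensions.} For $d\geq3$, put $U_j=\tilde U(x_j,x_{j+1})$ with $x_{d+1}=x_1$, and define
\[
V(x)=\prod_{j=1}^dU_j^{1/2}.
\]
Then $V(o)=1$, and $V\leq C\prod_jx_j^{-3/4}$ is square summable. For $x\neq o$, at least two of the $U_j$ are at most $0.31$, so $V\leq0.31$.

A step from $x$ to a neighbor $y$ changes exactly two of the $U_j$. The ratio $V(y)/V(x)$ is the geometric mean of their two ratios, and hence at most the arithmetic mean. Also $-\Delta\tilde U\geq5\tilde U^3$ on the whole quadrant, including the corner. Therefore
\[
\frac{-\Delta V}V\geq\frac12\sum_{j=1}^d\frac{-\Delta\tilde U}{\tilde U}(x_j,x_{j+1})\geq\frac52\sum_{j=1}^dU_j^2\geq\frac{5d}2\,V^{4/d},
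\]
where the last step is again the inequality of arithmetic and geometric means. On $Q'$ we have $V^{4/d}\geq V^{4/3}\geq2V^2$, because $V\leq0.31$. Hence $-\Delta V\geq5dV^3\geq3dV^3$ there, which completes the proof of Lemma~\ref{super}. \hfill$\Box$

\end{document}
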